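\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{pr}[Th]{Proposition}
\newtheorem{lm}[Th]{Lemma}
\newtheorem{as}[Th]{Assumption}
\numberwithin{equation}{section}
\newcommand{\bx}{\bm{x}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bb}{\bm{b}}
\newcommand{\be}{\bm{e}}
\newcommand{\bp}{\bm{\varphi}}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}

\begin{document}

\title{\bf A Short Proof of the Stability Estimates for an Arc-shaped Vortex Filament}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aiki proved that a circular arc of opening angle less than $\pi$, moving under the Localized Induction Equation, is stable in $H^4$ apart from an at most linear drift along its axis. We give a short proof of this theorem, with the same estimates and with no restriction on the size of the perturbation. The main step is to write a known higher-order conserved quantity in terms of the time derivative of the tangent vector. In this form its conservation can be proved briefly at the regularity of the solution. After a multiple of the bending energy and a constant are added, each of its three terms vanishes to second order at the arc. No expansion around the arc, intermediate conservation law, or reflection argument is needed.
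\end{abstract}

\section{Introduction and Problem Setting}

When the vorticity of an incompressible and inviscid fluid is confined to a thin tube, one often replaces the tube by its center line, called a vortex filament. The simplest law of motion for such a curve, going back to Da Rios \cite{DR} and to Arms and Hama \cite{ArH}, is the Localized Induction Equation (LIE)
\[
\bx_t=\bx_s\times\bx_{ss}.
\]
Here $\bx(s,t)\in\mathbf{R}^3$ is the point of the filament with arc length parameter $s$ at time $t$.

Let $\be_1,\be_2,\be_3$ be the standard basis of $\mathbf{R}^3$. For $R>0$ and $\theta\in(0,2\pi)$, put $L=\theta R$, $I=(0,L)$, and $\bb={}^t(-\sin\theta,\cos\theta,0)$. The arc-shaped filament
\[
\bx^R(s,t)={}^t\Big(R\cos\frac sR,\ R\sin\frac sR,\ \frac tR\Big)
\]
solves the LIE, and its end-points slide on two planes with normals $\be_2$ and $\bb$. Writing $\bx^R_0=\bx^R(\cdot,0)$, we study the perturbed problem
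\begin{equation}\label{P}
\left\{
\begin{array}{ll}
\bx_t=\bx_s\times\bx_{ss}, & s\in I,\ t>0,\\[2mm]
\bx(s,0)=\bx^R_0(s)+\bp_0(s), & s\in I,\\[2mm]
\bx_s(0,t)=\be_2,\quad \bx_s(L,t)=\bb, & t>0,
\end{array}\right.
\end{equation}
and the size of $\bp=\bx-\bx^R$ for large $t$.

The solvability of the LIE in Sobolev spaces was studied by Nishiyama and Tani \cite{NT}, and problem (\ref{P}) was solved globally in time by Aiki \cite{A17}. In \cite{A24}, Aiki showed that for $\theta<\pi$ the perturbation $\bp$ is controlled in $H^4$ by its initial value, except that its third component may grow linearly in $t$. Related estimates were transferred to plane waves of the cubic Schr\"odinger equation in \cite{A22}. More recently, Aiki and Higaki proved the orbital stability of closed circles \cite{AH1}, and gave a variational treatment of arcs and circles which identifies $\theta=\pi$ as the threshold for the stability of arcs \cite{AH2}. The stability theorems of \cite{AH1,AH2} are in $H^2$. They do not give the bounds on the third and fourth derivatives, which are the laborious part of \cite{A24}.

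In \cite{A24}, those bounds come from the two conserved quantities
\begin{align*}
E_1&=\int_I\Big(|\bv_{ss}|^2-\frac54|\bv_s|^4\Big)\ds,\\
E_2&=\int_I\Big(|\bv_{sss}|^2-\frac72|\bv_s|^2|\bv_{ss}|^2-14(\bv_s\cdot\bv_{ss})^2+\frac{21}8|\bv_s|^6\Big)\ds,
\end{align*}
where $\bv=\bx_s$. Each of them is expanded around the arc, and the terms linear in $\bp$ have to be converted into quadratic ones. We use instead the single expression
\begin{equation}\label{F}
F=\int_I\Big(|\bv_{st}|^2-\frac52|\bv_s|^2|\bv_t|^2+\frac18|\bv_s|^6\Big)\ds .
\end{equation}
The tangent vector of the arc does not depend on $t$, so the first two terms are already quadratic in the perturbation. For $R=1$, the third term is handled by the factorization
\[
\rho^3-3\rho+2=(\rho-1)^2(\rho+2),\qquad \rho=|\bv_s|^2,
\]
since $\int_I\rho\ds$ is conserved as well.

The conservation law itself is not new. The quantity $F$ equals $E_2$ (see Section 4.1), and belongs to the hierarchy associated with the cubic Schr\"odinger equation through the Hasimoto transformation \cite{H,ZS}. Estimating a time derivative in place of two space derivatives is a familiar device for Schr\"odinger equations; see Kato \cite{K}. Chen and Wang \cite{CW} use the quantity $\int(|\bv_t|^2-\frac14|\bv_s|^4)\ds$, which is one order below $F$, to prove global existence. Combining conserved quantities so that a given solution becomes a critical point is also standard; see, for example, \cite{AH2,GP}. What we contribute is the form (\ref{F}), its short verification, and its use to obtain the full $H^4$ estimate in one step.

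The paper is organized as follows. Section 2 fixes the notation and states the theorem. Section 3 contains the proof. In Section 4 we compare it with the earlier arguments and comment on the case $\theta=\pi$.

\section{Function Spaces, Notations, and Main Theorem}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(I)$, and $\|\cdot\|_m$ for the norm of $H^m(I)$, for scalar and vector valued functions alike. Recall that $H^1(I)$ is an algebra embedded in $L^\infty(I)$, and that
\begin{equation}\label{elem}
\|f\|\le\frac L\pi\|f_s\|,\qquad \|f\|_{L^\infty}^2\le\|f\|\,\|f_s\|\qquad\text{for }f\in H^1_0(I).
\end{equation}
The components of $\bp$ and $\bp_0$ are denoted by $\varphi_k$ and $\varphi_{0,k}$. The admissible perturbations are those of \cite{A24}.

\begin{as}\label{as}
The perturbation $\bp_0\in H^4(I)$ and the curve $\bx_0=\bx^R_0+\bp_0$ satisfy the following.
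\begin{description}
\item[(A1)] $|\bx_{0s}|=1$ on $I$.
\item[(A2)] $\bx_{0s}(0)=\be_2$, $\bx_{0s}(L)=\bb$, and $\bx_{0s}\times\bx_{0sss}=\bm0$ at $s=0,L$.
\item[(A3)] $\be_2\cdot\bp_0(0)=\bb\cdot\bp_0(L)=0$.
\end{description}
\end{as}

As in \cite{A24}, the solution is supplied by the existence theorem of \cite{A17}. We quote it in the form given in \cite[Theorem 2.1]{AH2}; see also \cite[Theorem 3.1]{A22}.

\begin{Th}[\cite{A17}]\label{ex}
Under {\rm (A1)} and {\rm (A2)}, problem {\rm (\ref{P})} has a unique solution
\begin{equation}\label{class}
\bx\in\bigcap_{k=0}^2C^k\big([0,\infty);H^{4-2k}(I)\big),
\end{equation}
and this solution satisfies $|\bx_s|=1$.
\end{Th}

No estimate or conservation law will be taken from these papers. We prove the following, which is the main theorem of \cite{A24}.\footnote{We correct evident misprints in \cite{A24}: the two boundary values are interchanged in the displayed problem, $\bb$ is once written with $\theta R$ for $\theta$, and $|\bx|=1$ is printed for $|\bx_s|=1$.}

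\begin{Th}\label{main}
Let $R>0$ and $\theta\in(0,\pi)$. There is a constant $C_*>0$, depending only on $R$ and $\theta$, with the following property. For every $\bp_0$ satisfying Assumption {\rm \ref{as}}, problem {\rm (\ref{P})} has a unique solution in the class {\rm (\ref{class})}. It satisfies $|\bx_s|=1$ and $\bx_s\in L^\infty(0,\infty;H^3(I))$, and the following hold for $\bp=\bx-\bx^R$ and all $t>0$.
\begin{description}
\item[(i)] $\|{}^t(\varphi_1(t),\varphi_2(t))\|+\|\bp_s(t)\|_1\le C_*\|\bp_{0ss}\|$.
\item[(ii)] $\|\bp_{sss}(t)\|_1\le C_*\big(\|\bp_{0ss}\|_2+\|\bp_{0ss}\|_2^3\big)$.
\item[(iii)] $\|\varphi_3(t)\|\le C_*\big(\|\varphi_{0,3}\|+\|\bp_{0ss}\|+\|\bp_{0ss}\|^2t\big)$.
\item[(iv)] If $\bp_0$ is constant, then $\varphi_3$ is bounded uniformly in time. Otherwise $\|\bp_{0ss}\|>0$, so that the bound in {\rm (iii)} grows linearly in $t$.
\end{description}
\end{Th}

\section{Proof of Theorem \ref{main}}

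Replacing $\bx$ by $R^{-1}\bx(Rs,R^2t)$ affects the estimates only through constants depending on $R$. We therefore take $R=1$ and $I=(0,\theta)$, and let $C$ denote constants depending only on $\theta$. Put
\begin{gather*}
\bu=\bx^R_s,\qquad \bv=\bx_s,\qquad \bw=\bv-\bu=\bp_s,\qquad \bz=\bv_t=\bp_{st},\\
\rho=|\bv_s|^2,\qquad j=\bv_s\cdot\bz,\qquad \delta=\|\bp_{0ss}\|,\qquad N=\|\bp_{0ss}\|_2 .
\end{gather*}
Then $\bv\in C([0,\infty);H^3)\cap C^1([0,\infty);H^1)$ and $\bz=\bv\times\bv_{ss}$. We also have $\bu_{ss}=-\bu$ and $|\bu|=|\bu_s|=1$. By the boundary conditions, $\bw$, $\bz$, and $j$ vanish at $s=0,\theta$. This removes the boundary terms in all the integrations by parts of this section.

From $|\bv|=1$ we get $\bv\cdot\bv_s=0$ and $\bv\cdot\bv_{ss}=-\rho$. Expanding the triple products $\bz\times\bv$ and $\bv_s\times\bz$ gives
\begin{equation}\label{id1}
\bv_{ss}=\bz\times\bv-\rho\bv,\qquad \bv_s\times\bz=\tfrac12\rho_s\bv .
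\end{equation}
Since $\bz$ is orthogonal to $\bv$ and $\bv_{ss}$, we also have
\begin{equation}\label{id2}
\bv\cdot\bz_s=-j,\qquad j_s=\bv_s\cdot\bz_s=\tfrac12\rho_t .
\end{equation}

\subsection{The basic estimate}

The quantity $E$ below and its use with the Poincar\'e inequality are due to \cite{A24}. We obtain it from the bending energy.

\begin{lm}\label{basic}
The quantity $E=\int_I(\rho-1)\ds$ is independent of $t$, and
\begin{equation}\label{low}
0\le E\le\delta^2,\qquad \|\bw(t)\|_1+\|\bp_t(t)\|\le C\delta .
\end{equation}
\end{lm}

\begin{proof}
By (\ref{id2}), $\ddt E=2\int_Ij_s\ds=0$. The condition $|\bu+\bw|=1$ means $2\bu\cdot\bw=-|\bw|^2$, and so
\[
E=\|\bw_s\|^2+2(\bu_s,\bw_s)=\|\bw_s\|^2+2(\bu,\bw)=\|\bw_s\|^2-\|\bw\|^2 .
\]
Evaluating at $t=0$ and using (\ref{elem}) at time $t$, we find
\[
\Big(1-\frac{\theta^2}{\pi^2}\Big)\|\bw_s(t)\|^2\le E\le\delta^2 .
\]
As $\theta<\pi$, this bounds $\|\bw\|_1$. Finally,
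$\bp_t=\bv\times\bv_s-\bu\times\bu_s=\bv\times\bw_s+\bw\times\bu_s$,
so $|\bp_t|\le|\bw_s|+|\bw|$.
\end{proof}

\subsection{The higher-order estimate}

\begin{pr}\label{cons}
The quantity $F=\int_I\big(|\bz_s|^2-\frac52\rho|\bz|^2+\frac18\rho^3\big)\ds$ is independent of $t$.
\end{pr}

\begin{proof}
We use difference quotients, so that no regularity beyond (\ref{class}) is required. For $h>0$, the function $\bz^h(t)=h^{-1}(\bv(t+h)-\bv(t))$ belongs to $C([0,\infty);H^3)\cap C^1([0,\infty);H^1_0)$ and satisfies
\[
\bz^h_t=\bv\times\bz^h_{ss}+\bm f^h,\qquad \bm f^h(t)=\bz^h(t)\times\bv_{ss}(t+h)\in H^1_0 .
\]
Taking the inner product with $-\bz^h_{ss}$ and with $\rho\bz^h$, and integrating by parts, we obtain
\begin{align*}
\ddt\|\bz^h_s\|^2&=2(\bz^h_s,\bm f^h_s),\\
\ddt\int_I\rho|\bz^h|^2\ds&=2\big(\bz^h_s,(\rho\bv\times\bz^h)_s\big)+\int_I|\bz^h|^2\rho_t\ds .
\end{align*}
As $h\to0$, we have $\bz^h\to\bz$ and $\bm f^h\to\bz\times\bv_{ss}$ in $H^1$, locally uniformly in $t$. Hence both identities pass to the limit. By (\ref{id1}), $\bz\times\bv_{ss}=\rho\bv\times\bz-|\bz|^2\bv$, so the limits are
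\begin{equation}\label{two}
\ddt\|\bz_s\|^2=2K-2J,\qquad \ddt\int_I\rho|\bz|^2\ds=2K+\int_I|\bz|^2\rho_t\ds,
\end{equation}
where $J=(\bz_s,(|\bz|^2\bv)_s)$ and $K=(\bz_s,(\rho\bv\times\bz)_s)$.

We compute $J$ and $K$. By (\ref{id2}),
\[
J=\int_I\big(-j(|\bz|^2)_s+|\bz|^2j_s\big)\ds=\int_I|\bz|^2\rho_t\ds .
\]
By (\ref{id1}), $\rho_s\bv\times\bz=2(\bv_s\times\bz)\times\bz=2j\bz-2|\bz|^2\bv_s$, and therefore
\[
(\rho\bv\times\bz)_s=2j\bz-2|\bz|^2\bv_s+\tfrac14(\rho^2)_s\bv+\rho\bv\times\bz_s .
\]
Using (\ref{id2}) again,
\[
K=\int_I\Big(j(|\bz|^2)_s-2|\bz|^2j_s-\frac14(\rho^2)_sj\Big)\ds
=\int_I\Big(\frac18\rho^2-\frac32|\bz|^2\Big)\rho_t\ds .
\]
Substitution into (\ref{two}) gives
\[
\ddt F=\int_I\Big\{\Big(\frac14\rho^2-5|\bz|^2\Big)-\frac52\Big(\frac14\rho^2-2|\bz|^2\Big)+\frac38\rho^2\Big\}\rho_t\ds=0 .\qedhere
\]
\end{proof}

\begin{lm}\label{high}
For all $t>0$, $\|\bw_{ss}(t)\|_1\le C(N+N^3)$.
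\end{lm}

\begin{proof}
Define the non-negative quantities
\[
A=\|\bz_s\|^2+\frac18\int_I(\rho-1)^2(\rho+2)\ds,\qquad B=\int_I\rho|\bz|^2\ds .
\]
Then $A-\frac52B=F-\frac38E-\frac18\theta$ is conserved, so
\begin{equation}\label{AB}
A(t)\le A(0)+\tfrac52B(t).
\end{equation}
Since $\bz=\bp_{ts}$, we have $\|\bz\|^2=-(\bp_t,\bz_s)\le\|\bp_t\|A^{1/2}$. Together with (\ref{elem}), (\ref{low}), and Young's inequality, this yields
\[
B\le(\theta+E)\|\bz\|_{L^\infty}^2\le(\theta+\delta^2)\|\bp_t\|^{1/2}A^{3/4}\le\tfrac15A+C(1+\delta^2)^4\delta^2 .
\]
Inserting this into (\ref{AB}) and absorbing $\frac12A(t)$, we obtain
\begin{equation}\label{AB2}
A(t)+B(t)\le C\big(A(0)+(1+\delta^2)^4\delta^2\big).
\end{equation}

Next we bound the right-hand side, evaluating all functions at $t=0$. Clearly $\delta\le N$. Since $|\bw|\le2$, we also have $\delta^2=-(\bw,\bw_{ss})\le CN$. Moreover,
\[
\bz=\bv\times(\bw_{ss}+\bw),\qquad \rho-1=(\bv_s+\bu_s)\cdot\bw_s,
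\]
with $\|\bw\|_3\le CN$ and $\|\bv_s\|_{L^\infty}\le C(1+N)$. It follows that $\|\bz_s\|+\|\rho-1\|\le C(1+N)N$ and $\rho+2\le C(1+N)^2$. Thus the right-hand side of (\ref{AB2}) is at most $C(1+N)^4N^2$.

It remains to recover $\bw$ at time $t$. By (\ref{id1}) and $\bu_{ss}=\bw-\bv$,
\begin{align*}
\bw_{ss}&=\bz\times\bv-(\rho-1)\bv-\bw,\\
\bw_{sss}&=\bz_s\times\bv+3\bz\times\bv_s-(\rho-1)\bv_s-\bw_s .
\end{align*}
The squared $L^2$ norm of each term on the right is bounded by a constant times $A$, $B$, or $\|\bw\|_1^2$. Hence
\[
\|\bw_{ss}\|_1^2\le C(A+B+\delta^2)\le C(1+N)^4N^2 .\qedhere
\]
\end{proof}

\subsection{The position of the filament}

As in \cite{AH2}, we estimate $\varphi_1$ and $\varphi_2$ from the conditions at the end-points. As in \cite{A24}, we estimate $\varphi_3$ through its mean.

\begin{lm}\label{pos}
For all $t>0$,
\[
\|{}^t(\varphi_1(t),\varphi_2(t))\|\le C\delta,\qquad
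\|\varphi_3(t)\|\le C\big(\|\varphi_{0,3}\|+\delta+\delta^2t\big).
\]
\end{lm}

\begin{proof}
By (\ref{low}), for any $s,s'\in[0,\theta]$,
\begin{equation}\label{osc}
|\bp(s,t)-\bp(s',t)|\le\int_I|\bw|\ds\le C\delta .
\end{equation}
The vector $\bp_t=\bv\times\bv_s-\be_3$ is orthogonal to $\be_2$ at $s=0$ and to $\bb$ at $s=\theta$. So (A3) persists: $\be_2\cdot\bp(0,t)=\bb\cdot\bp(\theta,t)=0$. By (\ref{osc}), $|\be_2\cdot\bp|+|\bb\cdot\bp|\le C\delta$ on $I$. Since $\be_2$ and $\bb$ span the same plane as $\be_1$ and $\be_2$, the first estimate follows.

For the second, note that $\rho=|\bx_t|^2=|\be_3+\bp_t|^2$. Integrating over $I$ gives
\[
2\ddt\int_I\varphi_3\ds=E-\|\bp_t\|^2,
\]
which is at most $C\delta^2$ in absolute value by (\ref{low}). The mean of $\varphi_3(t)$ is therefore bounded by $C(\|\varphi_{0,3}\|+\delta^2t)$. By (\ref{osc}), $\varphi_3(t)$ differs from its mean by at most $C\delta$.
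\end{proof}

Lemmas \ref{basic}, \ref{high}, and \ref{pos} give (i), (ii), and (iii), and (i) and (ii) imply $\bx_s\in L^\infty(0,\infty;H^3(I))$. Since $\bp_{0s}(0)=\bm0$, we have $\delta=0$ if and only if $\bp_0$ is constant, which gives (iv). Theorem \ref{main} is proved. \hfill$\Box$

\section{Concluding Remarks}

Nothing in this section is used in the proof above.

\subsection{Comparison with the earlier proof}

To see that $F=E_2$, differentiate the first identity of (\ref{id1}) to get $\bv_{sss}=\bz_s\times\bv-\frac32\rho_s\bv-\rho\bv_s$. We have
\[
\rho|\bz|^2=j^2+\tfrac14\rho_s^2,\qquad \bv_s\cdot(\bz_s\times\bv)=\tfrac12\rho_{ss}-|\bz|^2,
\]
and $\rho_s=0$ at the end-points. One integration by parts then gives
\[
\|\bv_{sss}\|^2=\int_I\Big(|\bz_s|^2+\rho|\bz|^2+\frac72\rho_s^2+\rho^3\Big)\ds .
\]
Substituting this and $|\bv_{ss}|^2=|\bz|^2+\rho^2$ into $E_2$ produces $F$.

Three parts of the proof in \cite{A24} have been removed. The first is the quantity $E_1$, with the intermediate $H^3$ estimate for $\bp$ derived from it. Its role is taken by the interpolation of $\bp_{ts}$ between $\bp_t$ and $\bp_{tss}$. The second is the expansion of $E_1$ and $E_2$ around the arc, because $A$ and $B$ contain no linear terms. The third is the extension of the filament by reflection and the associated auxiliary problem, which \cite{AH2} had already avoided. In addition, \cite{A24} states the conservation of $E_2$ without the calculation and treats its expansion by analogy with that of $E_1$, whereas Section 3 contains every step that we need.

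\subsection{The semicircle}

The proof of Lemma \ref{high} uses the hypothesis $\theta<\pi$ only through (\ref{low}). For $\theta=\pi$, Aiki and Higaki \cite[Theorem A]{AH2} show that the $H^2$ distance from $\bx(t)$ to the set $\bx^R_0+\mathbf{R}\be_1+\mathbf{R}\be_3$ is at most a constant times its initial value. By (A3), the curve $\bx^R_0+\bp_0(0)$ lies in this set, so the initial distance is at most $C\delta$. Hence $\|\bw(t)\|_1\le C\delta$, and (\ref{low}) holds. Combined with their theorem, Lemma \ref{high} therefore gives estimate (ii) for the semicircle, without the symmetry assumption made in \cite{A24}.

\end{document}
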